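\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\nc}{\newcommand}
\nc{\C}{\mathbb C}
\nc{\Z}{\mathbb Z}
\nc{\be}{\beta}
\nc{\de}{\delta}
\nc{\La}{\Lambda}
\nc{\la}{\lambda}
\nc{\bra}{\langle}
\nc{\ket}{\rangle}
\nc{\x}{{\bf x}}
\nc{\z}{{\bf z}}
\nc{\y}{{\bf y}}
\nc{\qb}[2]{\genfrac{(}{)}{0pt}{}{#1}{#2}_q}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]

\begin{document}
\title[Finitized principal subspaces and Jack polynomials]
{Finitized principal subspaces and Jack polynomials: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\phi_{\sqrt{2m}}(z)$ be the vertex operator of an even lattice of rank
one. B.~Feigin and E.~Feigin proved that the finitization of its principal
subspace has a basis of Jack polynomials, indexed by Young diagrams inside
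rectangles. We give a short proof which uses nothing about Jack polynomials
beyond their definition. The same argument gives the dimension formula they
conjectured for $\phi_{\sqrt{2m-1}}(z)$.
\end{abstract}

\maketitle

\section*{Introduction}
Let $v$ be an extremal vector in an irreducible integrable representation of
$\widehat{\mathfrak{sl}}_2$ of level one. The modes of the current $e(z)$
generate from $v$ the principal subspace of \cite{fs}. The $n$ highest modes
that do not kill $v$ generate its finitization, a space of dimension $2^n$.

The current $e(z)$ is the case $m=1$ of the vertex operator
$\phi_{\sqrt{2m}}(z)$, where $m$ is a positive integer. Let $a_i$ be the modes
of this operator, and let $v_p$ be the extremal vector with $a_{p-1}v_p\ne0$ and
$a_iv_p=0$ for $i\ge p$. Put
$$V_p(n)=\C[a_{p-1},\ldots,a_{p-n}]\cdot v_p=\bigoplus_{k\ge0}V^k_p(n),$$
where $k$ counts the modes applied to $v_p$. Each summand lies in a Fock space,
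which is identified with the algebra of symmetric polynomials in infinitely
many variables. The main theorem of B.~Feigin and E.~Feigin \cite{ff} says that
\emph{the Jack polynomials
$$J_\mu(m;\x),\qquad \mu\subset(s^k),\qquad s=n-1-m(k-1),$$
form a basis of $V^k_p(n)$.} The character and the dimension of $V_p(n)$ follow
from it.

The proof in \cite{ff} has three parts.

1) The vector $a_{p-n}^kv_p$ is proportional to $J_{(s^k)}$. This is quoted from
the work of Mimachi and Yamada \cite{my} on Virasoro singular vectors (see also
\cite{amos}).

2) The annihilating Heisenberg operators generate $V_p^k(n)$ from this vector.

3) The derivatives of $J_{(s^k)}$ have the same span as the $J_\mu$ with
$\mu\subset(s^k)$. This takes a change of generators in the algebra of
derivatives, the branching rule for Jack polynomials with the non-vanishing of
its coefficients, and an induction on diagrams.

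Part 1) has since been reproved. The short argument of Tsuchiya and Wood,
presented in \cite{rw}, rests on the theorem that Jack polynomials are also
orthogonal for a second scalar product, given by an integral
\cite[VI.10]{mac}. Cai and Jing \cite{cj} instead bound the length and the first
row of the diagrams that can occur. The bound on the first row comes from a
partial fraction decomposition, to which they devote a section (see \cite{cai}
for a $q$-analogue).

We apply the two bounds to the whole space $V_p^k(n)$ at once. They place it
inside the span of the $J_\mu$ with $\mu\subset(s^k)$. It fills this span,
because a non-zero vector orthogonal to it would make a sum of squares vanish.
None of 1), 2), 3) is used, and all three come out as a corollary. We need no
Virasoro algebra, differential operators, branching rule, second orthogonality
or partial fractions.

The closest earlier argument is that of \cite{cj}. The idea of the two bounds is
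taken from there, and so is the substance of the statement of
Lemma~\ref{degree}. We prove that lemma in a few lines by expanding the
Vandermonde product in the variables $1-tz_j$; an expansion of this kind was
used for constant term identities by Gessel, Lv, Xin and Zhou
\cite[Lemma~2.2]{glxz}. The sum of squares is the familiar positivity of the
second scalar product. What we add is the direct proof of the basis theorem
from these elementary ingredients, and the application to the odd case.

Section 1 contains two lemmas on symmetric polynomials. The theorem is proved in
Section 2. In Section 3 we read off the character and the dimension. Section 4
treats $\phi_{\sqrt{2m-1}}(z)$.

\section{Symmetric polynomials}
Fix a positive integer $m$. Let $\La=\C[p_1,p_2,\ldots]$ be the algebra of
symmetric polynomials in $\x=(x_1,x_2,\ldots)$, where $p_r=\sum_ix_i^r$. For a
partition $\la$ let $l(\la)$ be its length, $m_\la$ the monomial symmetric
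polynomial, and $p_\la=p_{\la_1}\cdots p_{\la_{l(\la)}}$. If $\la$ has $i_r$
parts equal to $r$, put $\zeta_\la=\prod_r r^{i_r}i_r!$. Define a non-degenerate
bilinear form on $\La$ by
$$\bra p_\la,p_\la\ket=m^{-l(\la)}\zeta_\la,\qquad
\bra p_\la,p_\mu\ket=0\quad(\la\ne\mu).$$
The Jack polynomials $J_\la=J_\la(m;\x)$ are the basis of $\La$ defined by
\begin{equation}\label{jack}
J_\la\in m_\la+\operatorname{span}\{m_\mu:\ \mu<\la\},\qquad
\bra J_\la,J_\mu\ket=0\quad(\la\ne\mu),
\end{equation}
where $<$ is the dominance order on partitions of the same size. (They are the
polynomials $P_\la^{(1/m)}$ of \cite[VI.10]{mac}.) Since the form is
non-degenerate, $\bra J_\la,J_\la\ket\ne0$.

We write $\mu\subset(s^k)$ if $l(\mu)\le k$ and $\mu_1\le s$. For $s<0$ there is
no such $\mu$. For $k\ge1$ put
$$\z=(z_1,\ldots,z_k),\qquad \de(\z)=\prod_{i<j}(z_i-z_j),$$
and for $g\in\La$ put $g(\z)=g(z_1,\ldots,z_k,0,0,\ldots)$.

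\begin{lem}\label{triang}
$a)$ If $l(\la)>k$, then $J_\la(\z)=0$. The polynomials $J_\la(\z)$ with
$l(\la)\le k$ are linearly independent.

$b)$ The $J_\la$ with $\la_1\le s$ span the space of elements of $\La$ of degree
at most $s$ in $x_1$.
\end{lem}
\begin{proof}
Both statements are clear with $m_\la$ in place of $J_\la$. They pass to $J_\la$
by the unitriangularity in $(\ref{jack})$, because $\mu<\la$ implies
$l(\mu)\ge l(\la)$ and $\mu_1\le\la_1$.
\end{proof}

Consider the following power series in $\z$ with coefficients in $\La$:
$$\Pi=\prod_{i\ge1}\prod_{j=1}^k(1-x_iz_j)^{-m}
=\exp\Bigl(m\sum_{r>0}\frac{p_r(\x)p_r(\z)}{r}\Bigr)
=\sum_\la\frac{p_\la(\x)p_\la(\z)}{\bra p_\la,p_\la\ket}.$$
The last expression shows that
\begin{equation}\label{repr}
\bra\Pi,g\ket=g(\z)\qquad\text{for all } g\in\La.
\end{equation}

The next lemma is the source of the number $s=n-1-m(k-1)$.

\begin{lem}\label{degree}
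If the monomial $t^dz_1^{n_1}\cdots z_k^{n_k}$ occurs in the power series
$$K(t,\z)=\de(\z)^{2m}\prod_{j=1}^k(1-tz_j)^{-m},$$
then $d\le\max_jn_j-m(k-1)$.
\end{lem}
\begin{proof}
Put $y_j=1-tz_j$ and $D=mk(k-1)$, so that $t^D\de(\z)^{2m}=\de(\y)^{2m}$. Let
$y_1^{e_1}\cdots y_k^{e_k}$ run over the monomials of $\de(\y)^{2m}$. Then
$t^DK$ is a linear combination of the products
\begin{equation}\label{term}
\prod_{j=1}^k(1-tz_j)^{e_j-m},\qquad e_j\ge0,\quad e_1+\cdots+e_k=D.
\end{equation}
Choose one in which $t^{D+d}z_1^{n_1}\cdots z_k^{n_k}$ occurs. Since
$(y_i-y_j)^{2m}$ divides $\de(\y)^{2m}$, we have $e_i+e_j\ge2m$ for $i\ne j$.
Hence there is an index $r$ such that $e_j\ge m$ for all $j\ne r$. For these $j$
the factor in $(\ref{term})$ is a polynomial, so $n_j\le e_j-m$. Therefore
\[
D+d=\sum_jn_j\le n_r+\sum_{j\ne r}(e_j-m)\le n_r+D-m(k-1).\qedhere
\]
\end{proof}

\section{Vertex operators and the Jack basis}
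Let $h_i$, $i\in\Z$, be Heisenberg generators with $[h_i,h_{-i}]=i$ and all
other brackets zero. Let $H_\gamma=\C[h_{-1},h_{-2},\ldots]\cdot|\gamma\ket$ be
the Fock space on which $h_0$ acts by $\gamma$. Put $\be=\sqrt{2m}$, and let
$S:H_\gamma\to H_{\gamma+\be}$ send $|\gamma\ket$ to $|\gamma+\be\ket$ and
commute with $h_i$ for $i\ne0$. The vertex operator is
\begin{equation}\label{phi}
\phi_\be(z)=\sum_{i\in\Z}a_iz^{-i-1}
=Sz^{\be h_0}\exp\Bigl(\be\sum_{r>0}\frac{h_{-r}}{r}z^r\Bigr)
\exp\Bigl(-\be\sum_{r>0}\frac{h_r}{r}z^{-r}\Bigr).
\end{equation}
Its modes commute with each other. The extremal vectors are
$v_p=|{-p/\be}\ket$, $p\in\Z$. They satisfy $a_iv_p=0$ for $i\ge p$ and
$a_{p-1}v_p=v_{p-\be^2}$.

\begin{rem}
In \cite{ff} the expansion is printed with $z^{-i-m}$, which shifts the
numbering of the modes. The basis theorem there is stated in the numbering
$(\ref{phi})$, for which $a_{p-1}$ is the highest mode that does not kill $v_p$.
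\end{rem}

For $n,k\ge0$ let $V_p^k(n)\subset H_{-p/\be+k\be}$ be the span of the vectors
$$a_{p-n+i_1}\cdots a_{p-n+i_k}v_p,\qquad 0\le i_1,\ldots,i_k\le n-1.$$
As in \cite{ff}, we identify each Fock space with $\La$ by
\begin{equation}\label{ident}
h_{-r_1}\cdots h_{-r_l}|\gamma\ket\longmapsto(m/\be)^l\,p_{r_1}\cdots p_{r_l}.
\end{equation}
For $k\ge1$ and a power series $F$ in $\z$, let $[F]$ denote the coefficient of
$(z_1\cdots z_k)^{n-1}$ in $F$. Define a linear map
$$\Phi:\C[z_1,\ldots,z_k]\to\La,\qquad \Phi(f)=[f\,\de^{2m}\,\Pi].$$

\begin{lem}\label{image}
We have $a_{p-n+i_1}\cdots a_{p-n+i_k}v_p=\Phi(z_1^{i_1}\cdots z_k^{i_k})$, and
$V_p^k(n)$ is the image of $\Phi$.
\end{lem}
\begin{proof}
In $\phi_\be(z_1)\cdots\phi_\be(z_k)v_p$ move the annihilating exponentials to
the right. This gives a factor $(1-z_j/z_i)^{\be^2}$ for each pair $i<j$, while
$z_i^{\be h_0}$ acts as $z_i^{-p+(k-i)\be^2}$. Under $(\ref{ident})$ the product
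of the creating exponentials becomes $\Pi$. Thus
\begin{equation}\label{prod}
\phi_\be(z_1)\cdots\phi_\be(z_k)v_p=(z_1\cdots z_k)^{-p}\,\de(\z)^{\be^2}\,\Pi.
\end{equation}
Comparing coefficients gives the first claim. The second follows, because $\Phi$
kills every monomial with some $i_j\ge n$.
\end{proof}

\begin{theo}[B.~Feigin and E.~Feigin]\label{main}
Let $p\in\Z$, $n,k\ge0$ and $s=n-1-m(k-1)$. The polynomials $J_\mu$ with
$\mu\subset(s^k)$ form a basis of $V_p^k(n)$.
\end{theo}
\begin{proof}
For $k=0$ the space is spanned by $v_p=J_\emptyset$, so let $k\ge1$. Put
$V=V_p^k(n)=\operatorname{im}\Phi$, and let $E$ be the span of the $J_\mu$ with
$\mu\subset(s^k)$. By $(\ref{repr})$,
\begin{equation}\label{pair}
\bra\Phi(f),g\ket=[f(\z)\,g(\z)\,\de(\z)^{2m}],\qquad g\in\La.
\end{equation}

First we show that $V\subset E$. If $l(\mu)>k$, then $J_\mu(\z)=0$, so
$\bra\Phi(f),J_\mu\ket=0$ and $J_\mu$ does not occur in $\Phi(f)$. Next,
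$f\de^{2m}\Pi$ is the product of $K(x_1,\z)$ and a power series in $\z$ that does
not involve $x_1$. Hence only the monomials of $K$ with all $n_j\le n-1$
contribute to $\Phi(f)$. By Lemma~\ref{degree}, $\Phi(f)$ has degree at most $s$
in $x_1$. By Lemma~\ref{triang}\,$b)$, no $J_\mu$ with $\mu_1>s$ occurs in it.

Now suppose that $V\ne E$. Then $\dim V<\dim E$, so some non-zero $g\in E$ is
orthogonal to $V$. By Lemma~\ref{triang}, $g(\z)$ is non-zero and has degree at
most $s$ in each variable. So we can define polynomials
$$f(\z)=(z_1\cdots z_k)^s\,\bar g(\z^{-1}),\qquad
G(\z)=g(\z)\,\de(\z)^m\ne0,$$
where $\z^{-1}=(z_1^{-1},\ldots,z_k^{-1})$ and the bar conjugates the
coefficients. Since $\de(\z)=\pm(z_1\cdots z_k)^{k-1}\de(\z^{-1})$ and
$s+m(k-1)=n-1$, we have
$$f(\z)\,g(\z)\,\de(\z)^{2m}=\pm(z_1\cdots z_k)^{n-1}\,G(\z)\,\bar G(\z^{-1}).$$
By $(\ref{pair})$, $\pm\bra\Phi(f),g\ket$ is the constant term of
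$G(\z)\bar G(\z^{-1})$. This is the sum of the squared absolute values of the
coefficients of $G$. It is positive, which contradicts the choice of $g$.
\end{proof}

The three parts of the original proof now follow. Point $a)$ below is the
formula of \cite{my} for an integer coupling constant.

\begin{cor}
Let $k\ge1$ and $s\ge0$. Then

$a)$ $a_{p-n}^kv_p=c\,J_{(s^k)}$ with $c\ne0$;

$b)$ $\C[h_1,h_2,\ldots]\cdot J_{(s^k)}=V_p^k(n)
=\operatorname{span}\{J_\mu:\ \mu\subset(s^k)\}$.
\end{cor}
\begin{proof}
The vector $\Phi(z_1^{i_1}\cdots z_k^{i_k})$ is homogeneous of degree
$ks-\sum_ji_j$. So the part of $V_p^k(n)$ of degree $ks$ is spanned by
$\Phi(1)=a_{p-n}^kv_p$. By the theorem it is also spanned by $J_{(s^k)}$, which
gives $a)$.

For $r>0$ the operator $h_r$ acts on $\La$ as
$(r\be/m)\,\partial/\partial p_r$, so $h_r\Phi(f)=\be\,\Phi(p_r(\z)f)$. Thus the
$h_r$ generate from $\Phi(1)$ exactly the vectors $\Phi(f)$ with $f$ symmetric.
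Symmetrizing $f$ does not change $\Phi(f)$, which gives $b)$.
\end{proof}

\section{Characters and dimensions}
The Fock spaces are graded by $h_0$ and by
$$L_0=\frac12h_0^2-\frac{m-1}{\sqrt{2m}}\,h_0+\sum_{r>0}h_{-r}h_r.$$
The eigenvalue of $L_0$ on $v_p$ is $d_p=\frac{p^2}{4m}+\frac{p(m-1)}{2m}$. Let
$F^{(m)}_n=n+1$ for $0\le n<m$, and $F^{(m)}_{n+m}=F^{(m)}_{n+m-1}+F^{(m)}_n$ for
$n\ge0$. The following formulas are also from \cite{ff}.

\begin{prop}\label{dim}
We have $\dim V_p(n)=F^{(m)}_n$ and
$$\operatorname{Tr}\bigl(z^{h_0}q^{L_0}|_{V_p(n)}\bigr)=
\sum_{k\ge0,\ m(k-1)<n}z^{(2mk-p)/\sqrt{2m}}\,q^{d_{p-2mk}}
\qb{n-(m-1)(k-1)}{k}.$$
\end{prop}
\begin{proof}
On $J_\mu\in V_p^k(n)$ the operator $h_0$ acts by $(2mk-p)/\sqrt{2m}$, and $L_0$
acts by $d_{p-2mk}+|\mu|$. The character follows from Theorem~\ref{main} and the
standard identity $\sum_{\mu\subset(s^k)}q^{|\mu|}=\qb{s+k}{k}$.

The map $\mu\mapsto\{\mu_j+m(k-j):\ 1\le j\le k\}$ is a bijection from the
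diagrams $\mu\subset(s^k)$ to the $k$-element subsets of $\{0,\ldots,n-1\}$ whose
elements differ by at least $m$. So $\dim V_p(n)$ counts such subsets of all
sizes. For $n<m$ there are $n+1$ of them. Sorting the subsets by whether they
contain $n-1$ gives the recursion for $F_n^{(m)}$.
\end{proof}

\section{Discussion: the odd case}
Now take $\be=\sqrt{2m-1}$ in $(\ref{phi})$, in $(\ref{ident})$ and in the
definition of $v_p$. The modes $a_i$ then anticommute. Put
$$U_p(n)=\bigwedge(a_{p-1},\ldots,a_{p-n})\cdot v_p=\bigoplus_{k\ge0}U_p^k(n).$$
The last conjecture of \cite{ff} is that $\dim U_p(n)=F_n^{(m)}$. The map $\Phi$
reduces it to the even case.

\begin{prop}
As subspaces of $\La$, the spaces $U_p^k(n)$ and $V_p^k(n)$ coincide. Hence
$U_p^k(n)$ has the basis $J_\mu(m;\x)$, $\mu\subset((n-1-m(k-1))^k)$, and
$\dim U_p(n)=F_n^{(m)}$.
\end{prop}
\begin{proof}
Let $k\ge1$. The proof of $(\ref{prod})$ holds for the new $\be$, so $U_p^k(n)$
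consists of the vectors $[f\de^{2m-1}\Pi]$ with $f\in\C[z_1,\ldots,z_k]$. The
series $\de^{2m-1}\Pi$ is antisymmetric in $\z$, and $[\,\cdot\,]$ is invariant
under permutations of the variables. So we may replace $f$ by its
antisymmetrization, which is divisible by $\de$. Therefore $U_p^k(n)$ consists of
the vectors $[(f_1\de)\,\de^{2m-1}\Pi]=\Phi(f_1)$ with
$f_1\in\C[z_1,\ldots,z_k]$. It remains to apply Lemma~\ref{image},
Theorem~\ref{main} and Proposition~\ref{dim}.
\end{proof}

\end{document}
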